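\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\isdef}{\stackrel{\text{\tiny def}}{=}}
\newcommand{\eps}{\varepsilon}

\title{Shannon entropy of symmetric Pollaczek polynomials:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_n$ be the orthonormal polynomials for the symmetric Pollaczek weight $w$, with parameters $\lambda$ and $a$. Mart\'{\i}nez-Finkelshtein and S\'anchez-Lara determined, up to $o(1)$, the entropies
$$
E_n=-\int_{-1}^1 p_n^2w\log (p_n^2)\,dx,\qquad
F_n=-\int_{-1}^1 p_n^2w\log (p_n^2w)\,dx
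$$
for $\lambda\ge1$, relying on the asymptotic theory of exponential weights. We give a short proof that needs none of that theory. The limit $F_n\to\log(\pi)-1$ is derived from the three-term recurrence, and $E_n-F_n$ is found by differentiating the norm of the monic polynomial in a parameter. The proof covers all $\lambda>0$, the range in which those authors expected the result to hold.
\end{abstract}

\section{Introduction and statement of results}

The Shannon entropy of a quantum state measures how spread out its probability density is. In many solvable models this density has the form $p_n^2w$, where $p_n$ is the orthonormal polynomial of degree $n$ for a weight $w$, and highly excited states correspond to large $n$ (see the survey \cite{DMS}). For a unit weight on $[-1,1]$ one is thus led to the integrals
$$
E_n\isdef-\int_{-1}^1 p_n^2w\log (p_n^2)\,dx,\qquad
F_n\isdef-\int_{-1}^1 p_n^2w\log (p_n^2w)\,dx,
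$$
and to their difference
$$
G_n\isdef E_n-F_n=\int_{-1}^1 p_n^2w\log (w)\,dx .
$$
Aptekarev, Buyarov and Dehesa \cite{ABD} found the limit of $E_n$ for Jacobi and Bernstein--Szeg\H{o} weights. Beckermann, Mart\'{\i}nez-Finkelshtein, Rakhmanov and Wielonsky \cite{BMRW} showed that in the Szeg\H{o} class, under a growth condition on $p_n$, the limit of $F_n$ does not depend on the weight. Outside this class, Levin and Lubinsky \cite{LL03} obtained the leading term of $E_n$ for a family of exponential weights.

The standard example outside the Szeg\H{o} class is due to Pollaczek. Fix $\lambda>0$ and $a\ge0$, and write
$$
c\isdef\lambda+a,\qquad t\isdef\frac{ax}{\sqrt{1-x^2}},\qquad
K\isdef\frac{4^\lambda c}{2\pi\,\Gamma(2\lambda)} .
$$
The symmetric Pollaczek weight is $w=Kv$, where
\begin{equation}\label{weight}
v(x)\isdef(1-x^2)^{\lambda-1/2}\,e^{-2t\arcsin x}\,|\Gamma(\lambda+it)|^2,\qquad -1<x<1 .
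\end{equation}
It has unit mass, and its orthonormal polynomials are given by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+a_np_{n-1},\qquad
a_n=\frac12\sqrt{\frac{n(n+2\lambda-1)}{(n+c)(n+c-1)}}
\end{equation}
(see \cite[Appendix]{Szego}). This classical fact is all that we assume about $p_n$. For $a=0$ we get the Gegenbauer polynomials, and for $a>0$ the Szeg\H{o} condition fails. We prove the following.

\begin{thm}\label{thF}
For all $\lambda>0$ and $a\ge0$,
$$
F_n=\log(\pi)-1+o(1),\qquad n\to\infty .
$$
\end{thm}

\begin{thm}\label{thG}
For all $\lambda>0$ and $a\ge0$,
$$
G_n=-2a\log (n)+2a+\log\frac{\Gamma(\lambda+a)\Gamma(\lambda+a+1)}{\pi\,\Gamma(2\lambda)}+o(1),\qquad n\to\infty .
$$
\end{thm}

Adding the two formulas gives the behavior of $E_n$.

\begin{cor}\label{corE}
For all $\lambda>0$ and $a\ge0$,
$$
E_n=-2a\log (n)+2a-1+\log\frac{\Gamma(\lambda+a)\Gamma(\lambda+a+1)}{\Gamma(2\lambda)}+o(1),\qquad n\to\infty .
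$$
\end{cor}

\begin{remark}
These formulas are due to Mart\'{\i}nez-Finkelshtein and S\'anchez-Lara \cite{MS}. They proved Theorem \ref{thG} as stated, and Theorem \ref{thF} and Corollary \ref{corE} for $\lambda\ge1$; they conjectured that this restriction could be dropped.
\end{remark}

The same extension applies to the formula in \cite{MS} for the mutual energy $I[\rho_n,\nu_n]\isdef-\iint\log|x-y|\,d\rho_n(x)\,d\nu_n(y)$, where $\rho_n$ is the normalized zero counting measure of $p_n$ and $d\nu_n\isdef p_n^2w\,dx$.

\begin{cor}\label{corI}
For all $\lambda>0$ and $a\ge0$,
$$
I[\rho_n,\nu_n]=\log(2)-\frac{1-2a}{2n}+o\Big(\frac1n\Big),\qquad n\to\infty .
$$
\end{cor}

For $a>0$, the only earlier proof known to us is that of \cite{MS}. It verifies that $w$ belongs to the class $\mathcal F(C^2+)$, studies the Mhaskar--Rakhmanov--Saff numbers and the equilibrium densities, and then applies the uniform bounds, $L^p$ bounds and mean asymptotics from the monograph \cite{LL01}. The integral $G_n$ is treated there by integration by parts, asymptotics of the subleading coefficient of $p_n$, and residues.

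Two observations replace all of this. The first is that very crude information suffices near $\pm1$. The region where $p_n^2w$ may exceed four times the arcsine density has $\nu_n$-mass $O(n^{-1/2})$, so any polynomial bound for $p_n^2w$ makes it negligible, and the monotonicity of $a_n$ supplies such a bound. The second is that the unbounded part of $\log w$ is the derivative of $\log v$ along a line in the $(\lambda,a)$-plane. Its integral against $\nu_n$ is therefore known exactly.

The tools themselves are old, and we include their short proofs. The weak convergence of $\nu_n$ is in Nevai's memoir \cite{Nevai}. The identity \eqref{step} for Tur\'an determinants, their limit, and the interior asymptotics of $p_n$ go back to \cite{DN,MN,MNT}. Our complex variable $z_n$ is of the kind used by Kreimer, Last and Simon \cite{KLS}, who also exploit monotone coefficients. Averaging over the phase is the method of \cite{ABD}, and $L^{1+\epsilon}$ bounds are used to control entropies in \cite{BMRW}. Differentiating a minimum in a parameter is the Hellmann--Feynman argument.

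Section \ref{secW} records some facts about $w$, $a_n$ and the moments of $\nu_n$. Section \ref{secT} describes $p_n$ inside the interval. Theorem \ref{thF} is proved in Section \ref{secF}, Theorem \ref{thG} in Section \ref{secG}, and Corollary \ref{corI} in Section \ref{secI}. Throughout, $C$ denotes positive constants independent of $n$ and $x$, and
$$
u_n\isdef p_n^2w,\qquad \sigma(x)\isdef\frac1{\pi\sqrt{1-x^2}} .
$$

\section{The weight and the recurrence coefficients}\label{secW}

Since $|\Gamma(\lambda+it)|\le\Gamma(\lambda)$ and $t\arcsin x\ge0$, we have
\begin{equation}\label{vbound}
v(x)\le\Gamma(\lambda)^2(1-x^2)^{\lambda-1/2}e^{-2t\arcsin x}\le\Gamma(\lambda)^2(1-x^2)^{-1/2}.
\end{equation}
By \eqref{rec},
\begin{equation}\label{eps}
\eps_n\isdef1-4a_n^2=\frac{2an+c(c-1)}{(n+c)(n+c-1)}=\frac{2a}{n}+O(n^{-2}).
\end{equation}
We distinguish two cases.
\begin{itemize}
\item[(A)] \emph{$a>0$ or $\lambda>1$.} Then $w$ is bounded, by the first inequality in \eqref{vbound}. The difference $\eps_n-\eps_{n+1}$ is asymptotic to $2an^{-2}$ if $a>0$, and to $2\lambda(\lambda-1)n^{-3}$ if $a=0$. Hence there are $n_0\ge1$ and $\kappa>0$ such that
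$$
\eps_n>0,\qquad \eps_n-\eps_{n+1}\ge\kappa n^{-3}\qquad\text{for } n\ge n_0 .
$$
\item[(B)] \emph{$a=0$ and $\lambda\le1$.} Then $\eps_n\le\eps_{n+1}\le0$ for all $n\ge1$.
\end{itemize}

\begin{lm}\label{lmMom}
The measures $\nu_n$ converge weakly to $\sigma(x)\,dx$ on $[-1,1]$. In case {\rm (A)}, moreover, the sets $A_n\isdef\{x\in(-1,1):1-x^2<2\eps_n\}$ satisfy $\nu_n(A_n)=O(n^{-1/2})$.
\end{lm}

\begin{proof}
The odd moments of $\nu_n$ vanish. For $m\le n$, the moment $\int x^{2m}d\nu_n$ is the coefficient of $p_n$ in the expansion of $x^{2m}p_n$. By \eqref{rec} it is a sum of $\binom{2m}{m}$ products, one for each walk from $n$ to $n$ with $2m$ steps $\pm1$. Each product has $2m$ factors $a_j$, with $n-m<j\le n+m$. Since $a_j\to1/2$, for fixed $m$ the sum tends to $4^{-m}\binom{2m}{m}=\int_{-1}^1x^{2m}\sigma\,dx$. This proves the weak convergence.

In case (A), take $n$ large and $m=\lfloor n/2\rfloor$. All the factors are then at most $1/2$, so
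$$
(1-2\eps_n)^m\,\nu_n(A_n)\le\int x^{2m}d\nu_n\le4^{-m}\binom{2m}{m}=O(n^{-1/2}).
$$
By \eqref{eps}, $(1-2\eps_n)^m\to e^{-2a}>0$.
\end{proof}

\section{Behavior inside the interval}\label{secT}

For $n\ge1$ put
$$
q_n\isdef xp_n-2a_np_{n-1}=2a_{n+1}p_{n+1}-xp_n,
$$
and consider the Tur\'an determinant, written as the quadratic form
$$
S_n\isdef4a_n^2(p_n^2+p_{n-1}^2)-4a_nxp_np_{n-1}.
$$
Squaring the two expressions for $q_n$ gives
\begin{equation}\label{S}
S_n=q_n^2+(1-x^2-\eps_n)p_n^2,\qquad
S_{n+1}=q_n^2+(1-x^2-\eps_{n+1})p_n^2 ,
\end{equation}
and hence
\begin{equation}\label{step}
S_{n+1}-S_n=(\eps_n-\eps_{n+1})p_n^2 .
\end{equation}

\begin{prop}\label{propIn}
On $(-1,1)$, $S_n$ converges pointwise to $S\isdef2(1-x^2)\sigma/w$. For every compact interval $J\subset(-1,1)$ and every $R\in C[0,\infty)$,
\begin{equation}\label{avg}
\lim_{n\to\infty}\int_JR(u_n)\,dx=\int_J\frac1{2\pi}\int_0^{2\pi}R\big(2\sigma(x)\sin^2\varphi\big)\,d\varphi\,dx .
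\end{equation}
\end{prop}

\begin{proof}
Let $x=\cos\theta\in J$, with $0<\theta<\pi$, so that $t=a\cot\theta$. All estimates below are uniform on $J$. For large $n$ define $r_n>0$ and $\theta_n\in(0,\pi)$ by $x+ir_n=2a_ne^{i\theta_n}$. Then $r_n^2=1-x^2-\eps_n$, and \eqref{eps} yields
$$
r_n\to\sin\theta,\qquad r_{n+1}-r_n=O(n^{-2}),\qquad \theta_n=\theta-t/n+O(n^{-2}).
$$
Set
$$
z_n\isdef q_n+ir_np_n=2a_n\big(e^{i\theta_n}p_n-p_{n-1}\big).
$$
We have $|z_n|^2=S_n$ and $|p_n|\le|z_n|/r_n$. Therefore
$$
e^{-i\theta_{n+1}}z_{n+1}=2a_{n+1}p_{n+1}-(x-ir_{n+1})p_n=q_n+ir_{n+1}p_n=z_n\big(1+O(n^{-2})\big).
$$
The phase $\Phi_n\isdef n\theta-t\log n$ satisfies $\Phi_{n+1}-\Phi_n=\theta_{n+1}+O(n^{-2})$. Thus consecutive terms of the sequence $z_ne^{-i\Phi_n}$ differ by a factor $1+O(n^{-2})$, and the sequence converges uniformly to a continuous function $Z$. It follows that
\begin{equation}\label{osc}
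S_n\to|Z|^2,\qquad u_n=\frac{w}{1-x^2}\Big(\Im\big(Ze^{i\Phi_n}\big)\Big)^2+o(1).
\end{equation}

Next, if $H(x,\varphi)$ is continuous on $J\times\mathbb R$ and $2\pi$-periodic in $\varphi$, then
\begin{equation}\label{fejer}
\int_JH\big(x,\Phi_n(x)\big)\,dx\to\int_J\frac1{2\pi}\int_0^{2\pi}H(x,\varphi)\,d\varphi\,dx .
\end{equation}
By the Weierstrass theorem it is enough to check this for $H=x^je^{ik\varphi}$, and the case $k=0$ is trivial. For $k\ne0$, in the variable $\theta$ the integrand is $e^{ikn\theta}$ times a function with $C^1$ norm $O(\log n)$. One integration by parts shows that the integral is $O(n^{-1}\log n)$.

Since $R$ is uniformly continuous on bounded sets, \eqref{osc} and \eqref{fejer} give \eqref{avg} with $\sigma$ replaced by the continuous function
$$
D\isdef\frac{|Z|^2w}{2(1-x^2)} .
$$
The same holds on every subinterval $J'\subset J$. Taking $R(y)=y$ and using Lemma \ref{lmMom}, we find $\int_{J'}D\,dx=\lim\nu_n(J')=\int_{J'}\sigma\,dx$. Hence $D=\sigma$, which proves both assertions.
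\end{proof}

\section{Asymptotics of $F_n$: proof of Theorem \ref{thF}}\label{secF}

The endpoints are controlled by the following estimate.

\begin{lm}\label{lmLp}
For all large $n$, $\displaystyle\int_{-1}^1u_n^{7/6}\,dx\le C$.
\end{lm}

\begin{proof}
Note that $\sigma^{7/6}$ is integrable. In case (B) the numbers $r_n^2=1-x^2-\eps_n$ are positive and non-increasing. By \eqref{S},
$$
p_n^2\le\frac{S_n}{r_n^2}=p_n^2+\frac{q_n^2}{r_n^2}\le p_n^2+\frac{q_n^2}{r_{n+1}^2}=\frac{S_{n+1}}{r_{n+1}^2}\le\dots\le\frac{S}{1-x^2}.
$$
Thus $u_n\le2\sigma$, which settles this case.

In case (A), \eqref{step} shows that $S_n$ increases to $S$ for $n\ge n_0$. Outside $A_n$ we have $1-x^2-\eps_n\ge(1-x^2)/2$, so \eqref{S} gives
$$
u_n\le\frac{2Sw}{1-x^2}=4\sigma\qquad\text{on }(-1,1)\setminus A_n .
$$
On the whole interval, again by \eqref{step},
$$
\kappa n^{-3}u_n\le(S_{n+1}-S_n)w\le Sw-S_{n_0}w\le C,
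$$
because $Sw\le2/\pi$, $w$ is bounded, and $S_{n_0}$ is a fixed polynomial. By Lemma \ref{lmMom},
$$
\int_{-1}^1u_n^{7/6}dx\le\int_{-1}^1(4\sigma)^{7/6}dx+(Cn^3)^{1/6}\,\nu_n(A_n)=O(1).\qedhere
$$
\end{proof}

We now prove Theorem \ref{thF}. Let $R(y)=y\log y$, with $R(0)=0$, so that $-F_n=\int_{-1}^1R(u_n)\,dx$. Since $|R(y)|^{8/7}\le C(1+y^{7/6})$, Lemma \ref{lmLp} and H\"older's inequality give
\begin{equation}\label{tail}
\int_{1-\delta<|x|<1}|R(u_n)|\,dx\le C\delta^{1/8},
\end{equation}
uniformly for large $n$ and $0<\delta<1$. The Fourier series
$$
\log(4\sin^2\varphi)=-2\sum_{k\ge1}\frac{\cos2k\varphi}{k}
$$
shows that $\log(4\sin^2\varphi)$ has mean $0$ over a period, and that its product with $2\sin^2\varphi=1-\cos2\varphi$ has mean $1$. The second fact gives
$$
\frac1{2\pi}\int_0^{2\pi}R(2\sigma\sin^2\varphi)\,d\varphi=\sigma\Big(1+\log\frac\sigma2\Big)
=\sigma\Big(1-\log\pi-\log\big(2\sqrt{1-x^2}\big)\Big).
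$$
By the first fact, the integral of this function over $(-1,1)$ is $1-\log\pi$. Apply \eqref{avg} on $J=[-1+\delta,1-\delta]$ and let $\delta\to0$, using \eqref{tail}. We obtain $-F_n\to1-\log\pi$. \qed

\section{Asymptotics of $G_n$: proof of Theorem \ref{thG}}\label{secG}

Let $v_s$ be the function \eqref{weight} with the parameters $\lambda$ and $a$ replaced by
$$
\lambda_s\isdef\tfrac12+s\big(\lambda-\tfrac12\big)\qquad\text{and}\qquad sa .
$$
Here $s$ ranges over a small closed neighborhood of $1$ on which $s>0$ and $\lambda_s>0$. Thus $v_1=v$ and
$$
\log v_s=s\Big[\big(\lambda-\tfrac12\big)\log(1-x^2)-2t\arcsin x\Big]
+2\Re\log\Gamma\Big(\tfrac12+s\big(\lambda-\tfrac12+it\big)\Big).
$$
The operator $1-s\partial_s$ annihilates the first term. With $\psi=\Gamma'/\Gamma$, we get
\begin{equation}\label{euler}
\log v_s-s\,\partial_s\log v_s=2\Re h(\lambda_s+ist)-2\lambda_s,
\end{equation}
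where
$$
h(z)\isdef\log\Gamma(z)-\big(z-\tfrac12\big)\psi(z)+z,\qquad\Re z>0 .
$$
By Stirling's formulas for $\log\Gamma$ and $\psi$, the analytic function $h$ has a finite limit as $z\to\infty$ in the right half plane. In particular it is bounded in each half plane $\Re z\ge\delta>0$, and
$$
f(x)\isdef2\Re h(\lambda+it)-2\lambda
$$
extends continuously to $[-1,1]$. Taking $s=1$ in \eqref{euler} and integrating, we have
\begin{equation}\label{split}
G_n=\log K+\int\partial_s\log v_s\big|_{s=1}\,d\nu_n+\int f\,d\nu_n .
\end{equation}
The two integrals are evaluated in the next two lemmas.

\begin{lm}\label{lmHF}
As $n\to\infty$,
$$
\int\partial_s\log v_s\big|_{s=1}\,d\nu_n=-2a\log n-(2\lambda-1)\log2+(2c-1)\psi(c)+O(1/n).
$$
\end{lm}

\begin{proof}
Let $N(s)$ be the minimum of $\int_{-1}^1P^2v_s\,dx$ over monic polynomials $P$ of degree $n$. For $s=1$ it is attained at $P_n\isdef a_1\cdots a_n\,p_n$, so by \eqref{rec},
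\begin{equation}\label{norm}
N(1)=\frac{(a_1\cdots a_n)^2}{K}=\frac{2\pi\,n!\,\Gamma(n+2\lambda)\,\Gamma(c)^2}{4^{n+\lambda}\,\Gamma(n+c)\,\Gamma(n+c+1)} .
\end{equation}
The same formula gives $N(s)$, with $\lambda$ and $c$ replaced by $\lambda_s$ and $\frac12+s(c-\frac12)$.

By \eqref{euler} and \eqref{vbound}, uniformly in $s$,
$$
|\partial_sv_s|\le Cv_s\big(1+|\log v_s|\big)\le C(1-x^2)^{-3/4},
$$
so $\int P_n^2v_s\,dx$ may be differentiated under the integral sign. The function $\int P_n^2v_s\,dx-N(s)$ is non-negative and vanishes at $s=1$, so its derivative vanishes there too. Since $P_n^2v\,dx=N(1)\,d\nu_n$, this means that
\begin{align*}
\int\partial_s\log v_s\big|_{s=1}\,d\nu_n=\frac{N'(1)}{N(1)}
&=(2\lambda-1)\big(\psi(n+2\lambda)-\log2\big)\\
&\quad+\big(c-\tfrac12\big)\big(2\psi(c)-\psi(n+c)-\psi(n+c+1)\big).
\end{align*}
The statement follows from $\psi(n+b)=\log n+O(1/n)$, valid for fixed $b$.
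\end{proof}

\begin{lm}\label{lmPoisson}
$\displaystyle\lim_{n\to\infty}\int f\,d\nu_n=2\log\Gamma(c)-(2c-1)\psi(c)+2a$.
\end{lm}

\begin{proof}
By Lemma \ref{lmMom} and the substitution $y=x/\sqrt{1-x^2}$, the limit equals
$$
\int_{-1}^1f\sigma\,dx=\frac2\pi\int_{-\infty}^{\infty}\frac{\Re h(\lambda+iay)}{1+y^2}\,dy-2\lambda .
$$
The function $z\mapsto\Re h(\lambda+az)$ is bounded and harmonic in the closed right half plane. By Poisson's formula at $z=1$, the right hand side is $2h(c)-2\lambda$, which is the stated value.
\end{proof}

When the two lemmas are inserted in \eqref{split}, the terms with $\psi(c)$ cancel, leaving
$$
G_n=-2a\log n+2a+\log\big(2^{1-2\lambda}K\,\Gamma(c)^2\big)+o(1).
$$
Since $2^{1-2\lambda}K\,\Gamma(c)^2=\Gamma(c)\Gamma(c+1)/(\pi\Gamma(2\lambda))$, Theorem \ref{thG} is proved. \qed

\section{Proof of Corollary \ref{corI}}\label{secI}

The leading coefficient of $p_n$ is $\gamma_n=(a_1\cdots a_n)^{-1}$. Factoring $p_n$ inside the logarithm in $E_n$ gives $2n\,I[\rho_n,\nu_n]=E_n+2\log\gamma_n$. By \eqref{norm} and Stirling's formula,
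$$
2\log\gamma_n=2n\log2+2a\log n-\log\frac{\Gamma(c)\Gamma(c+1)}{\Gamma(2\lambda)}+o(1).
$$
Together with Corollary \ref{corE}, this yields $2n\,I[\rho_n,\nu_n]=2n\log2+2a-1+o(1)$. \qed

\end{document}
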